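\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Real poses of planar Stewart--Gough platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Stewart--Gough platform whose base and platform are both planar has at
most $36$ isolated real poses, although in general it has $40$ complex
ones. We prove this bound and show that it is attained.
\end{abstract}

\maketitle

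\section{Introduction}

This paper answers a counting question about the forward kinematics of
parallel robots.

\medskip

\begin{description}
\item[Given] Six points $a_1,\dots,a_6$ in a fixed plane in $\R^3$ (the
 base), six points $b_1,\dots,b_6$ in a movable plane (the platform), and
 six leg lengths $L_1,\dots,L_6$.\smallskip

\item[Question] What is the largest possible number of isolated positions
 of the platform in which $b_i$ is at distance $L_i$ from $a_i$ for all $i$?
\end{description}

\medskip

These positions are called \emph{poses}, or assembly modes. Two rigid bodies
joined by six legs form a \emph{Stewart--Gough platform}, and we call it
\emph{planar} if the six joints on each body are coplanar, as above. Such a
mechanism is steered through its leg lengths, so the number of real poses
measures how far the controls are from determining its position.
See~\cite{Mer} for the engineering background and~\cite{So} for the place of
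this problem in real enumerative geometry.

Without planarity the answer is known. The number of complex poses was found
numerically by Raghavan~\cite{Ra} and proved by Ronga and Vust~\cite{RV},
among others. Dietmaier~\cite{Di} then found by a numerical search an
instance in which every pose is real.

\begin{prop}\label{prop:known}
A general Stewart--Gough platform has $40$ complex poses, and there is one
with $40$ real poses.
\end{prop}

Planarity does not lower the complex count. The poses of a general planar
platform form $20$ pairs of mirror images, as was shown by Lazard~\cite{La}
and by Zhang and Song~\cite{ZS}. Dietmaier's example is not planar, however,
and to our knowledge $40$ has remained the best upper bound for the number of
real poses in the planar case. We determine the true maximum. Here a real
pose is \emph{isolated} if it is isolated among the complex poses. This
covers every nonsingular pose, and every pose of a platform that has
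finitely many complex poses.

\begin{thm}\label{thm:main}
\mbox{}
\begin{enumerate}
\item[(a)] A planar Stewart--Gough platform has at most $36$ isolated real
 poses.
\item[(b)] There is a planar Stewart--Gough platform with finitely many
 complex poses, of which exactly $36$ are real.
\end{enumerate}
\end{thm}

In the terminology of~\cite{So}, the planar problem is therefore not fully
real. The closest result of this kind that we know is due to
Megyesi~\cite{Me}: of the twelve common tangents to four unit spheres with
coplanar, non-collinear centers, at most eight are real.

In Section~\ref{sec:form} we identify poses with positive semidefinite
matrices of rank at most three in a three-dimensional space of symmetric
$5\times5$ matrices. In Section~\ref{sec:upper} a winding number argument
shows that two of the twenty matrices of rank three are indefinite, which
gives Statement~(a). Section~\ref{sec:real} proves Statement~(b), and
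Section~\ref{sec:spec} compares the problem with that for arbitrary symmetric
matrices. No computer calculation is needed.

\section{Formulation by Quadratic Forms}\label{sec:form}

Let the base plane be $\R^2\times\{0\}\subset\R^3$. A \emph{pose} is an affine
isometric embedding $g\colon\R^2\to\R^3$ of the platform plane. It extends
uniquely to a proper motion of $\R^3$. Complex poses are defined in the same
way, using the bilinear extension of the dot product. We write $g=(\pi,h)$,
where $\pi(b)$ lies in the base plane and $h(b)$ is the height. A pose is
\emph{flat} if $h=0$.

Let $\cB$ be the $9$-dimensional space of real polynomials in
$(a,b)\in\R^2\times\R^2$ which are affine in $a$ and affine in $b$, and set
\[
  \cP\ :=\ |a|^2+|b|^2+\cB\,.
\]
We call the elements of this affine space \emph{forms}. After homogenization
a form is a symmetric $5\times5$ matrix, so it has a rank and a signature.
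A pose gives the form
\[
  F_g(a,b)\ :=\ |g(b)-a|^2\ =\ |a-\pi(b)|^2+h(b)^2\,.
\]
Conversely, completing the square in $a$ writes any $F\in\cP$ uniquely as
\begin{equation}\label{eq:rem}
  F(a,b)\ =\ |a-\pi(b)|^2+r_F(b)\,,
\end{equation}
with $\pi$ affine and $\deg r_F\le2$. If $r_F=h^2$, then $(\pi,h)$ is an
isometric embedding, because the part of $F$ which is quadratic in $b$ is
$|b|^2$. The same holds over $\C$. This proves the following lemma.

\begin{lemma}\label{lem:dict}
The forms of complex poses are the elements of $\cP_\C$ of rank at most~$3$.
The forms of real poses are the positive semidefinite elements of $\cP$ of
rank at most~$3$. A form of rank~$3$ belongs to two poses $(\pi,\pm h)$, and
a form of rank~$2$ to one flat pose.
\end{lemma}

A planar platform determines the affine subspace
\begin{equation}\label{eq:A}
  \cA\ =\ \{F\in\cP\ :\ F(a_i,b_i)=L_i^2,\ \ i=1,\dots,6\}\,,
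\end{equation}
and $g$ is a pose of the platform exactly when $F_g\in\cA$. This is a
matrix version of the usual linearization of the leg equations
(cf.~\cite{ZS}). For any affine subspace $\cA\subset\cP$ we write
$\cA_0\subset\cB$ for its space of directions.

The variety $X\subset\PP^{14}$ of symmetric $5\times5$ matrices of rank at
most~$3$ has codimension~$3$ and degree~$20$~\cite{HT}. At a matrix of
rank~$2$ it has multiplicity~$4$, since the Schur complement identifies a
transversal slice with the cone over the Veronese surface. Thus, if
$\dim\cA=3$, B\'ezout's theorem~\cite[\S\S12.3--12.4]{Fu} shows that
\begin{equation}\label{eq:bezout}
 \begin{minipage}{4.1in}
  $\cA_\C\cap X$ has at most $20$ isolated points, even when those of
  rank~$2$ are counted four times.
 \end{minipage}
\end{equation}
The set $\cP_\C\cap X$ has dimension $6$ by Lemma~\ref{lem:dict}, so it meets
a general $3$-dimensional subspace in finitely many points. Throughout,
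\emph{general} means outside a proper algebraic subset of the Grassmannian.

The next lemma allows us to construct subspaces in place of platforms.

\begin{lemma}\label{lem:legs}
A general $3$-dimensional affine subspace $\cA\subset\cP$ which contains the
form of a real pose is the space~\eqref{eq:A} of a real planar platform with
positive leg lengths.
\end{lemma}

\begin{proof}
A basis $N_1,N_2,N_3$ of $\cA_0$ gives three general hyperplane sections of
the Segre variety $\PP^2\times\PP^2\subset\PP^8$. By Bertini's theorem they
meet in an irreducible curve $C$ which spans a $\PP^5$ and has only finitely
many points at infinity. So $\cA_0$ consists of all elements of $\cB$ which
vanish on $C$.

The determinant of the three linear forms $N_j(a,\cdot)$ is a real cubic in
$a\in\PP^2$. It has infinitely many real zeros, and above each lies a real
point of $C$. Hence the real affine points of $C$ are Zariski dense in $C$.

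Let $F_g\in\cA$ with $g=(\pi,h)$ real. The real zeros of $F_g$ satisfy
$a=\pi(b)$. As $\cA$ is general, $\cA_0$ contains no polynomial of degree
one, so only finitely many of these zeros lie on $C$. We may therefore
choose six real affine points $(a_i,b_i)\in C$ which span the $\PP^5$ and at
which $F_g>0$. Set $L_i^2:=F_g(a_i,b_i)$.
\end{proof}

For calculations we identify $\R^2$ with $\C$ and write
$z\cdot w=\re(\bar zw)$ and $z\times w=\im(\bar zw)$. Products of complex
numbers are written without a dot. Every form is
\begin{equation}\label{eq:coord}
 F\ =\ |a|^2+|b|^2-2\,a\cdot(ub+v\bar b)+2\,t\cdot a+2\,t'\cdot b+T
\end{equation}
for unique $u,v,t,t'\in\C$ and $T\in\R$. The linear part of $\pi$ is
$b\mapsto ub+v\bar b$, which has operator norm $|u|+|v|$. Hence the form of a
real pose has $|u|+|v|\le1$.

Suppose that
\begin{equation}\label{eq:UV}
 u=Ux\bar y,\qquad v=Vxy,\qquad |x|=|y|=1,\qquad U+V=1,
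\end{equation}
where $U$ and $V$ are real and nonzero. Put $a=x(\alpha_1+i\alpha_2)$ and
$b=y(\beta_1+i\beta_2)$, and define
\begin{equation}\label{eq:c}
\begin{aligned}
 2H&:=t\cdot x+t'\cdot y\,,\qquad & 2c_1&:=t\cdot x-t'\cdot y\,,\\
 2c_2&:=t\cdot ix-t'\cdot iy\,,\qquad & 2c_3&:=t\cdot ix+t'\cdot iy\,.
\end{aligned}
\end{equation}
Then~\eqref{eq:coord} becomes
\begin{multline*}
 F\ =\ (\alpha_1-\beta_1+c_1)^2+U\Bigl(\alpha_2-\beta_2+\frac{c_2}{U}\Bigr)^2
   +V\Bigl(\alpha_2+\beta_2+\frac{c_3}{V}\Bigr)^2\\
   +2H(\alpha_1+\beta_1)+S\,,
\end{multline*}
where
\begin{equation}\label{eq:S}
  S\ :=\ T-c_1^2-\frac{c_2^2}{U}-\frac{c_3^2}{V}\,.
\end{equation}
If $H=S=0$, then $F$ has rank~$3$. It is positive semidefinite when $UV>0$
and has signature $(2,1)$ when $UV<0$.

\section{Nonreal Poses}\label{sec:upper}

\begin{thm}\label{thm:indef}
A general $3$-dimensional affine subspace $\cA\subset\cP$ which meets the set
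$\{|u|+|v|<1\}$ contains at least two forms of rank~$3$ and signature $(2,1)$.
\end{thm}

\begin{proof}
We use three properties of a general subspace.
\begin{enumerate}
\item[(1)] The coordinates $(u,v)$ map $\cA$ bijectively onto a real
 hyperplane $\{m\cdot u+n\cdot v=1\}$ of $\C^2$, with $|m|\ne|n|$.
\item[(2)] No form in $\cA$ has $|u|=1$, $v=0$ and $t+ut'=0$.
\item[(3)] No nonzero element of $\cA_0$ is a polynomial in one linear
 function of $a$ and one linear function of $b$.
\end{enumerate}
For (2), the excluded forms make up a set of dimension $4$ in the
$9$-dimensional space $\cP$. For (3), the excluded polynomials make up a cone
of dimension $6$ in $\cB$, which a general $3$-dimensional linear subspace
meets only at $0$.

The substitution $b\mapsto\bar b$ preserves $\cP$, rank and signature, and it
exchanges $u$ with $v$. We require (2) also after this substitution, and may
then assume that $|m|>|n|$. Since $\cA$ meets $\{|u|+|v|<1\}$, we have
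$|m|>1$.

For $r\ge0$ and $\psi\in\R$, consider the forms in $\cA$ with
\[
  u\ =\ (1+r)e^{i\varphi},\qquad v\ =\ -re^{i\psi}.
\]
The equation of the hyperplane reads
\[
  m\cdot e^{i\varphi}\ =\ \frac{1+r\,n\cdot e^{i\psi}}{1+r}\,.
\]
The right side has absolute value at most $\max(1,|n|)<|m|$. So there are two
solutions,
\begin{equation}\label{eq:phi}
 \varphi\ =\ \arg m\ \pm\ \arccos\frac{1+r\,n\cdot e^{i\psi}}{(1+r)|m|}\,,
\end{equation}
and they are distinguished by the sign of $m\times u$. It suffices to find one
form of signature $(2,1)$ for each sign, so fix a sign. Then $\varphi$ is
continuous on $[0,\infty]\times\R$ and has period $2\pi$ in $\psi$. Let
$F(r,\psi)\in\cA$ be the corresponding form. For $r>0$ it
satisfies~\eqref{eq:UV} with
\[
  U=1+r,\qquad V=-r,\qquad x=e^{i(\psi+\varphi)/2},\qquad
  y=e^{i(\psi-\varphi)/2}.
\]
We must show that the continuous function $Z:=S+iH$ has a zero on
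$(0,\infty)\times\R$. Adding $2\pi$ to $\psi$ leaves $F$ unchanged and reverses
both $x$ and $y$. Therefore
\begin{equation}\label{eq:twist}
  Z(r,\psi+2\pi)\ =\ \overline{Z(r,\psi)}\,.
\end{equation}

\smallskip\noindent
\emph{Small $r$.} At $r=0$ we have $x=uy$, so $2H$ and $2c_3$ are the
components of $t+ut'$ in the orthonormal basis $x,ix$. By (2) and
compactness, $H^2+c_3^2$ is bounded below by a positive constant for all
small $r$ and all $\psi$. Also $T,c_1,c_2$ are bounded there, and
\[
  S\ =\ T-c_1^2-\frac{c_2^2}{1+r}+\frac{c_3^2}{r}\,.
\]
Hence for small $r>0$, if $H=0$ then $S>0$.

\smallskip\noindent
\emph{Large $r$.} By (1), $t,t',T$ are affine functions of $(u,v)$ on $\cA$.
So as $r\to\infty$, the polynomial $F(r,\psi)/r$ converges to an element
$N(\psi)$ of $\cA_0$, uniformly in $\psi$. Its part of degree two is
$(\alpha_2-\beta_2)^2-(\alpha_2+\beta_2)^2=-4\alpha_2\beta_2$. If the limits of
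$H/r$ and $c_1/r$ were both zero, then $N(\psi)$ would be a nonzero
polynomial in $\alpha_2$ and $\beta_2$, contrary to (3). Thus
$H^2+c_1^2\ge\kappa r^2$ for some $\kappa>0$, all large $r$ and all $\psi$.
As $T,c_2,c_3$ are $O(r)$, we have $S=-c_1^2+O(r)$. Hence for large $r$, if
$H=0$ then $S<0$.

\smallskip
Suppose now that $Z$ has no zero. Its domain is simply connected, so it has a
continuous argument $\vartheta$. By~\eqref{eq:twist} there is an integer $k$
such that
\[
  \vartheta(r,\psi)+\vartheta(r,\psi+2\pi)\ =\ 2\pi k
  \qquad\text{for all }r,\psi.
\]
For a fixed small $r$, the function $Z$ avoids the negative real axis. Then
$\vartheta(r,\cdot)$ stays in an interval $(2\pi j-\pi,\,2\pi j+\pi)$, and
$k=2j$ is even. For a fixed large $r$, it avoids the positive real axis. Then
$\vartheta(r,\cdot)$ stays in an interval $(2\pi j',\,2\pi j'+2\pi)$, and
$k=2j'+1$ is odd. This is a contradiction.
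\end{proof}

\begin{rem}
A form of signature $(2,1)$ has $r_F=-h^2$ with $h$ real. The four nonreal
poses found here thus have real projections to the base plane and purely
imaginary heights.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(a)}]
Let $\cA$ be the space~\eqref{eq:A} of a platform with at least one isolated
real pose. A form determines its pose continuously up to the sign of $h$, so
the forms of isolated poses are isolated in $\cA_\C\cap X$. As $X$ has
codimension $3$ and $\dim\cA\ge3$, this forces $\dim\cA=3$. Let $n_j$ be the
number of forms of rank $j$ which belong to isolated real poses. We must show
that $2n_3+n_2\le36$.

By~\eqref{eq:bezout}, $n_3+4n_2\le20$. If $n_2\ge1$, then
$2n_3+n_2\le40-7n_2\le33$.

Suppose that $n_2=0$. Since $\cA$ contains a form with $|u|+|v|\le1$, there
are subspaces $\cA'$ arbitrarily near $\cA$ to which Theorem~\ref{thm:indef}
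applies and for which $\cA'_\C\cap X$ is finite. Isolated points of an
intersection of complementary dimensions persist over $\C$, so $\cA'_\C\cap X$
has a point near each of our $n_3$ forms. These points are different from the
two forms of Theorem~\ref{thm:indef}, because a real form near a positive
semidefinite form of rank $3$ has at least three positive eigenvalues.
Applying~\eqref{eq:bezout} to $\cA'$ gives $n_3+2\le20$.
\end{proof}

\section{Real Poses}\label{sec:real}

The geometry behind the construction is as follows. If the platform lies in
the base plane, then lifting it out of that plane changes the leg lengths
only to second order. An isolated flat pose is thus a multiple solution, of
multiplicity at least $8$. We may prescribe four flat poses, since four forms
span a $3$-dimensional space. We choose them so that each can be split into
$8$ real poses and so that their span contains the forms of $4$ further real
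poses. Splitting multiple solutions which lie in a hyperplane is a technique
used by Sottile and Theobald~\cite[\S3]{ST} for lines tangent to spheres.

For $p,q,m,n\in\C$, let $\cA(p,q,m,n)\subset\cP$ consist of the polynomials
\begin{multline}\label{eq:family}
 F_{u,v}\ :=\ (m\cdot u)\bigl(|a|^2+|b|^2\bigr)-2\,a\cdot ub\\
   +(n\cdot v)\bigl(|a-p|^2+|b-q|^2\bigr)-2\,(a-p)\cdot v\overline{(b-q)}
\end{multline}
with $m\cdot u+n\cdot v=1$. The parameters $u,v$ agree with the coordinates
in~\eqref{eq:coord}. If $|u|=1$ and $m\cdot u=1$, then $F_{u,0}$ is the form of
the flat pose $b\mapsto ub$. If $|v|=1$ and $n\cdot v=1$, then $F_{0,v}$ is the
form of the flat pose $b\mapsto p+v\overline{(b-q)}$. We work with
\[
  \cA_*\ :=\ \cA\Bigl(4,\ 3,\ \frac{7-i}{5},\ -\frac53+i\Bigr).
\]
This space has dimension $3$. It is the affine span of the forms of the four
flat poses given by
\begin{equation}\label{eq:four}
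  u=\frac{3-4i}{5}\,,\qquad u=\frac{4+3i}{5}\,,\qquad
  v=i\,,\qquad v=-\frac{15+8i}{17}\,.
\end{equation}

\begin{thm}\label{thm:18}
Every neighborhood of $\cA_*$ contains a nonempty open set of
$3$-dimensional affine subspaces of $\cP$, each of which contains $18$ positive
semidefinite forms of rank~$3$.
\end{thm}

A general subspace in such an open set comes from a real platform, by
Lemma~\ref{lem:legs}. This platform has finitely many complex poses. At least
$36$ of them are real by Lemma~\ref{lem:dict}, and at most $36$ by
Section~\ref{sec:upper}. So Theorem~\ref{thm:18} implies
Theorem~\ref{thm:main}\,(b).

We begin with the poses which are not flat.

\begin{lemma}\label{lem:two}
The space $\cA_*$ contains two positive semidefinite forms of rank~$3$, and
every sufficiently close subspace contains such a form near each of them.
\end{lemma}

\begin{proof}
For $|x|=|y|=1$, set $\ell:=1+m\cdot x\bar y$ and $\ell':=1+n\cdot xy$. The
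point~\eqref{eq:UV} belongs to $\cA_*$ exactly when
\[
   \varepsilon\ :=\ U(\ell-2)\ =\ -V(\ell'-2)\,.
\]
If $\ell<2<\ell'$, this determines $U,V>0$, and $\varepsilon=UV(\ell-\ell')\ne0$.
Write $p=x(p_1+ip_2)$ and $q=y(q_1+iq_2)$, where $p=4$ and $q=3$.
Then~\eqref{eq:family} is
\begin{align*}
 F\ =\ {}&U\bigl[(\alpha_1-\beta_1)^2+(\alpha_2-\beta_2)^2\bigr]\\
  &+V\bigl[(\alpha_1-\beta_1-p_1+q_1)^2+(\alpha_2+\beta_2-p_2-q_2)^2\bigr]\\
  &+\varepsilon\bigl[2p_1\alpha_1+2p_2\alpha_2+2q_1\beta_1+2q_2\beta_2-25\bigr].
\end{align*}
Hence $2H=\varepsilon(p_1+q_1)=\varepsilon(4\re x+3\re y)$.

Suppose that $H=0$, and let $K_\pm:=(p_2\pm q_2)^2$. Since $q_1=-p_1$, we have
\[
  K_+K_-\ =\ 49\qquad\text{and}\qquad 4p_1^2+K_++K_-\ =\ 50\,.
\]
Now $S$ is the minimum of $F$. Minimizing separately in $\alpha_1-\beta_1$,
$\alpha_2-\beta_2$ and $\alpha_2+\beta_2$ gives
\begin{align*}
 S\ &=\ 4Vp_1^2-(2V-\varepsilon)^2p_1^2-\frac{\varepsilon^2K_-}{4U}
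        +\varepsilon K_+-\frac{\varepsilon^2K_+}{4V}-25\varepsilon\\
   &=\ \frac{UV}{4}\bigl[4p_1^2\ell\ell'+(\ell-\ell')(K_+\ell'-K_-\ell)\bigr]\\
   &=\ -\frac{UV}{4K_-}\,(K_-\ell-\ell')(K_-\ell-49\ell')\,,
\end{align*}
where we used $U\ell=2U+\varepsilon$ and $V\ell'=2V-\varepsilon$.

The equation $4\re x+3\re y=0$ is equivalent to
$4(1+x^2)+3(x\bar y+xy)=0$. As $x^2=(x\bar y)(xy)$, it is satisfied by
\[
  x\bar y\ =\ \frac{w-7i}{w+7i}\,,\qquad xy\ =\ \frac{1-iw}{1+iw}\,,
  \qquad w\in\R\,.
\]
Along this curve, $K_-=|4\bar x+3y|^2=(w^2+49)/(w^2+1)$ and
\[
 \ell\ =\ 2+\frac{2(w-14)(w+21)}{5(w^2+49)}\,,\qquad
 \ell'\ =\ 2+\frac{2(w-4)(w+1)}{3(w^2+1)}\,.
\]
Consequently
\[
  K_-\ell-\ell'\ =\ -\frac{4(w^2-18w+71)}{15(w^2+1)}\,.
\]
Both roots $w=9\pm\sqrt{10}$ lie in the interval $(4,14)$, on which
$\ell<2<\ell'$. They give two different positive semidefinite forms of
rank~$3$. At these roots $K_-\ell-49\ell'=-48\ell'\ne0$, so they are simple
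zeros of $S$.

Near either form in $\cP$, take $U=|u|$ and $V=|v|$, and let $x,y$ depend
smoothly on the arguments of $u$ and $v$. Then~\eqref{eq:c} and~\eqref{eq:S}
define smooth functions $H$ and $S$. The differentials of $U+V-1$, $H$ and $S$
are independent on $\cA_*$ at our two forms. Indeed, since $\ell\ne\ell'$, the
first function has nonzero derivative along the line in $\cA_*$ on which $x$
and $y$ are constant, and $x,y$ are local coordinates on its zero set. On
that surface $H$ vanishes to first order along the curve above, because
$x$ is not real. On that curve $S$ has simple zeros. The implicit function
theorem completes the proof.
\end{proof}

We turn to the flat poses. Let $\cQ$ be the $6$-dimensional space of real
polynomials of degree at most $2$ in $b$. For a flat pose $g$, the restriction
\[
  \cB\longrightarrow\cQ\,,\qquad N\longmapsto N(g(b),b)\,,
\]
is surjective. Let $\cA$ be a $3$-dimensional space containing $F_g$, and let
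$\cN\subset\cQ$ be the image of $\cA_0$. We say that $g$ \emph{splits} in $\cA$
if $\dim\cN=3$ and the quadratic map
\begin{equation}\label{eq:square}
  \{\text{affine functions of }b\}\longrightarrow\cQ/\cN\,,\qquad
  h\longmapsto h^2,
\end{equation}
has a regular value with eight real preimages. This property is unchanged by
isometric changes of coordinates in the two planes.

\begin{lemma}\label{lem:split}
Let $\re m=1$ and $|m|>1$, so that $\cA(p,q,m,n)$ contains the form of the
flat pose $b\mapsto b$. Set
\[
 E\ :=\ |p-q|^2+n\cdot(p+q)^2,\qquad D\ :=\ |p-q|^2+n\cdot(p-q)^2.
\]
Suppose that $D\ne0$, that $|E|>4|pq|$, and that some real $\rho$ satisfies
\begin{equation}\label{eq:ineq}
 \rho(E-2\rho)>0\,,\qquad \rho^2-E\rho+4|pq|^2>0\,,\qquad
 \frac{D}{\rho}>1-|n|^2.
\end{equation}
Then this pose splits.
\end{lemma}

\begin{proof}
The form $F_{1,0}$ vanishes on $a=b$. So $\cN$ is spanned by the restrictions
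of all the polynomials~\eqref{eq:family} with $u,v\in\C$, namely
\begin{align*}
 F_{u,0}(b,b)\ &=\ 2\,(\im m)(\im u)\,|b|^2,\\
 F_{0,v}(b,b)\ &=\ (n\cdot v)\bigl(|b-p|^2+|b-q|^2\bigr)
                  -2\,v\cdot\bigl((b-p)(b-q)\bigr).
\end{align*}
Their terms of degree two show that $\cN$ has dimension $3$ and is a
complement to the affine functions in $\cQ$.

Put $s:=p+q$, $d:=p-q$ and $R(\eta):=|\eta|^2+n\cdot\eta^2$. The binary
quadratic form $R$ has determinant $1-|n|^2$. We have $R(d)=D\neq0$ and
$R(s)=E+4\,p\cdot q\ne0$. Write an affine function as
$h(b)=2\,\eta\cdot b+z-s\cdot\eta$ with $\eta\in\C$ and $z\in\R$. Modulo
$|b|^2$, we find
\[
  h(b)^2+F_{0,\eta^2}(b,b)\ \equiv\ 2\,Q_1\cdot b+Q_2-s\cdot Q_1\,,
\]
where
\[
 Q_1\ =\ 2z\eta-R(\eta)s\,,\qquad
 Q_2\ =\ z^2-2(p\cdot q)R(\eta)-(d\times\eta)^2.
\]
This uses the identities $2(s\cdot\eta)\eta=\bar s\eta^2+s|\eta|^2$ and
\[
  (|p|^2+|q|^2)|\eta|^2+2\,\eta^2\cdot pq\ =\ (s\cdot\eta)^2+(d\times\eta)^2.
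\]
In suitable linear coordinates, the map~\eqref{eq:square} is therefore
$(Q_1,Q_2)$.

From now on regard $\eta$ as a vector with two coordinates. We find all
complex solutions of $Q_1=-s/\rho$ and $Q_2=-1-2(p\cdot q)/\rho$. With
$\sigma:=R(\eta)-1/\rho$, these three quadratic equations are
\begin{equation}\label{eq:local}
  2z\eta\ =\ \sigma s\,,\qquad z^2-(d\times\eta)^2+1\ =\ 2(p\cdot q)\sigma\,.
\end{equation}
The inequalities~\eqref{eq:ineq} are strict, so we may assume that
$\rho R(s)\ne4(p\times q)^2$.

\smallskip\noindent
\emph{Case 1}: $z=0$. Then $R(\eta)=1/\rho$ and $d\times\eta=\pm1$. On each of
these two lines, $R(\eta)=1/\rho$ is a quadratic equation with leading
coefficient $D$ and discriminant $4(D/\rho-1+|n|^2)>0$. This gives four
solutions, all real.

\smallskip\noindent
\emph{Case 2}: $z\ne0$. Then $\eta=\tau s$ and $\sigma=2z\tau$, so
$\tau^2R(s)-2z\tau=1/\rho$ and $\tau\ne0$. In terms of $\mu:=R(s)-2z/\tau$, the
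system~\eqref{eq:local} becomes
\[
  \rho\mu\tau^2\ =\ 1\,,\qquad
  \mu^2-2(E-2\rho)\mu+E^2-16|pq|^2\ =\ 0\,.
\]
The second equation has discriminant $16(\rho^2-E\rho+4|pq|^2)>0$. The product
of its roots is positive and their sum has the sign of $\rho$. Thus
$\rho\mu>0$ for both roots. Neither root equals $R(s)$, because
$\rho R(s)\ne4(p\times q)^2$. This gives four solutions with $z\ne0$, all real.

\smallskip
The three quadrics have exactly eight common complex zeros, and these are
real. By B\'ezout's theorem they are all simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:18}]
We first check that the four poses~\eqref{eq:four} split in $\cA_*$, by moving
each of them to the identity. For the pose $b\mapsto\zeta b$, use the new
coordinate $\zeta b$ on the platform. For the pose
$b\mapsto p+\zeta\overline{(b-q)}$, use the new coordinates $a-p$ and
$\zeta\overline{(b-q)}$. These changes turn $\cA(p,q,m,n)$ into
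\[
  \cA(p,\,\zeta q,\,\bar\zeta m,\,\zeta n)\qquad\text{and}\qquad
  \cA(-p,\,-\zeta\bar q,\,\bar\zeta n,\,\zeta m),
\]
respectively. Let $\nu=n$ in the first case and $\nu=m$ in the second. For
$\cA_*$, the quantities in Lemma~\ref{lem:split} are then $4|pq|=48$ and
\begin{align*}
  E\ &=\ 25-24\re\zeta+\nu\cdot(16\bar\zeta+9\zeta+24)\,,\\
  D\ &=\ 25-24\re\zeta+\nu\cdot(16\bar\zeta+9\zeta-24)\,.
\end{align*}
Table~\ref{ta:split} lists their values, together with a number $\rho$ which
satisfies~\eqref{eq:ineq}. In every row $|E|>48$ and $D\ne0$.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.25}
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 $\zeta$ & $E$ & $D$ & $1-|\nu|^2$ & $\rho$ & $\rho^2-E\rho+576$\\ \hline\hline
 $(3-4i)/5$    & $-244/5$   & $156/5$    & $-25/9$ & $-12$ & $672/5$\\ \hline
 $(4+3i)/5$    & $-1076/15$ & $124/15$   & $-25/9$ & $-6$  & $908/5$\\ \hline
 $i$           & $60$       & $-36/5$    & $-1$    & $10$  & $76$\\ \hline
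 $-(15+8i)/17$ & $820/17$   & $-1612/85$ & $-1$    & $20$  & $192/17$\\ \hline
\end{tabular}
\end{center}
\smallskip
\caption{The four flat poses split}\label{ta:split}
\end{table}

Denote these poses by $g_1,\dots,g_4$ and their forms by $F_1,\dots,F_4$. For
each $k$, choose $G_k\in\cB$ such that $G_k(g_k(b),b)$ represents a regular
value of the map~\eqref{eq:square} for $g_k$ with eight real preimages. Let
$\cA^\delta$ be the affine span of the four forms
$F_k^\delta:=F_k+\delta G_k$. For $\delta\ne0$, its points can be written as
\[
  F\ =\ F_1+\delta N,\qquad
  N\ =\ G_1+\sum_{k=2}^4\lambda_k\bigl(F_k^\delta-F_1^\delta\bigr),
  \qquad\lambda\in\R^3.
\]
As $F_1=|a-g_1(b)|^2$ and $N$ is affine in $a$, the remainder
in~\eqref{eq:rem} is
\[
  r_F(b)\ =\ \delta\,N(g_1(b),b)-\tfrac14\delta^2\,|\nabla_aN|^2.
\]
Thus $r_F=\delta h^2$ is equivalent to
\[
   N(g_1(b),b)-\tfrac14\delta\,|\nabla_aN|^2\ =\ h(b)^2 .
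\]
This is a system of six polynomial equations in the six unknowns
$(\lambda,h)$, with parameter $\delta$. By the choice of $G_1$, it has eight
nonsingular real solutions at $\delta=0$. They have $h\ne0$ and come in pairs
$(\lambda,\pm h)$. They persist for small $\delta>0$, and give four different
positive semidefinite forms of rank~$3$ in $\cA^\delta$, which tend to $F_1$ as
$\delta\to0$.

The same argument applies at $F_2$, $F_3$ and $F_4$. Together with
Lemma~\ref{lem:two}, we obtain $4\cdot4+2=18$ different positive semidefinite
forms of rank~$3$ in $\cA^\delta$ for every small $\delta>0$. All of them come
from nonsingular solutions, so they persist in every subspace sufficiently
close to $\cA^\delta$.
\end{proof}

\begin{rem}
The subspace $\cA_*$ is explicit, but the platform of
Theorem~\ref{thm:main}\,(b) is obtained from it by a small perturbation and
Lemma~\ref{lem:legs}. We do not give numerical coordinates for its joints.
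\end{rem}

\section{Nodes of Quintic Spectrahedra}\label{sec:spec}

In a general $3$-dimensional affine space of real symmetric $5\times5$
matrices, the matrices of rank~$3$ are the $20$ nodes of a quintic surface, and
the positive semidefinite matrices form a spectrahedron. Brysiewicz, Kozhasov
and Kummer~\cite{BKK} classified the possible numbers of real nodes and of
nodes on the spectrahedron. In particular, all $20$ nodes can lie on the
spectrahedron.

The bound $18$ is therefore due to the special shape of the matrices in $\cP$,
which have two identity blocks of size $2\times2$ on the diagonal. These blocks
express the rigidity of the base and of the platform. They enter the proof
through the normal form at the end of Section~\ref{sec:form}, which requires
both bodies to be planar.

Between Proposition~\ref{prop:known} and Theorem~\ref{thm:main} lies the case
in which the base joints are coplanar and the platform joints are arbitrary.
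The maximum number of isolated real poses is then at least $36$ and at most
$40$. Can it be $40$?

\end{document}
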